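\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\title{Interleaved Point-to-Point Codes Achieve the Rate Region of Every Binary-Input Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether codes that are known only to be good for a single user remain good on an $m$-user multiple access channel (MAC). Each user takes an arbitrary binary code of length $n$, then permutes and scrambles its codeword at random, and the receiver decodes jointly. Let $\kappa$ be an interior point of the uniform rate region, and let $H_j$ be the equivocation of the $j$-th code on the binary symmetric channel of capacity $\kappa_j$. We prove that the equivocation on the MAC is at most $C(H_1+\dots+H_m+2^{-cn})$, where $C$ and $c>0$ do not depend on the codes. This holds whenever no nonzero shift of the inputs leaves the channel unchanged. For every binary-input MAC, the equivocation is at most $H_1+\dots+H_m+Cn2^{-cL}$ once each code is shortened in $L$ positions. Vanishing block error probability is therefore obtained throughout the uniform rate region, with no time-sharing, no rate-splitting and no adaptation of the codes to the channel. In particular, interleaved Reed--Muller codes achieve this region, although Reed--Muller codes in their natural order do not. We also deduce that they achieve the Slepian--Wolf region and, with symbol mappers, the capacity region of any discrete MAC and the Han--Kobayashi region.
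\end{abstract}

\begin{IEEEkeywords}
multiple access channel, interleaving, Reed--Muller code, more capable channel, joint decoding
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{R}{andom} codebooks achieve the capacity region of the multiple access channel \cite{Ahlswede,Liao}. They do so in a strong sense: once the input distributions are fixed, each codebook depends only on its own rate, and joint decoding succeeds on any channel whose region contains the rate vector. The proof uses much more about a random codebook than its reliability on a single-user channel. A code for which only this reliability is known reaches the corner points of the region by successive decoding. The other points are then obtained by time-sharing or rate-splitting \cite{GRUW}, with parameters that depend on the channel.

Good point-to-point codes can in fact fail under joint decoding. Reed--Muller (RM) codes achieve capacity on every binary-input symmetric channel \cite{Kudekar,RP,AS}. Abdelhadi, Sandon, Abbe and Urbanke \cite{ASAU} determined their rate region on two-user MACs with additive correlated noise, and found that it obeys one more constraint than the uniform rate region. They listed permuting one of the codes as a possible remedy, but did not analyze it. Giving each user its own permutation is also the principle of interleave-division multiple access \cite{IDMA}. This leaves a basic question: does interleaving turn every good point-to-point code into a good multiple access code?

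We answer this question affirmatively for binary codes, any number of users and any output alphabet. Theorems~\ref{thm:pinned} and~\ref{thm:free} bound the equivocation of interleaved and scrambled codes on a MAC by their equivocations on separate binary symmetric channels (BSCs). They assume nothing about linearity, symmetry, distance or weight distribution. The bounds concern the total equivocation rather than its value per symbol, so they control the block error probability. Apart from scrambling, the only change to the codes is a shortening of negligible rate, and it is needed only for channels that are invariant under a shift of the inputs. For RM codes, the results remove the extra constraint of \cite{ASAU} and extend from two-user additive channels to all MACs.

Section~\ref{sec:prelim} fixes the notation and recalls the facts that we use. Section~\ref{sec:frame} describes the scheme and gives two examples. Section~\ref{sec:single} treats one use of the channel, and Section~\ref{sec:main} proves the two main theorems. Their consequences for coding appear in Section~\ref{sec:rates}. Section~\ref{sec:related} compares the results and methods with earlier work, and Section~\ref{sec:end} concludes. Two auxiliary lemmas are proved in the Appendix.

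\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. Logarithms are to base $2$, $h$ is the binary entropy function, and $h^{-1}$ is its inverse with values in $[0,1/2]$. Binary vectors are added over $\F$. For a vector $U$ with $m$ entries, $U_J$ is its restriction to $J\subseteq[m]$, and $U_{<j}=(U_1,\dots,U_{j-1})$.

An $m$-user binary-input MAC $W$ assigns an output distribution $W(\cdot|u)$ to each $u\in\F^m$, and is used without memory. The output alphabet may be discrete or continuous.

The \emph{equivocation} of a random vector $X$ given an observation $Y$ is $H(X|Y)$. If $X$ has at most $2^n$ values and $P$ is the error probability of maximum a posteriori (MAP) decoding, then
\begin{equation}
\label{eq:fano}
P\le H(X|Y)\le h(P)+nP .
\end{equation}
The right side is Fano's inequality. The left side follows from $1-P\ge2^{-H(X|Y)}$ and needs no bound on the number of values.

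\subsection{The Binary Symmetric Channel}

We index BSCs by their capacity. Let $g(R,p)$ be the mutual information across the BSC of capacity $R$ when the input is Bernoulli$(p)$. With $p*q=p(1-q)+q(1-p)$,
$$
g(R,p)=h\bigl(p*h^{-1}(1-R)\bigr)-(1-R).
$$
Mrs.\ Gerber's lemma \cite{WZ} states that $u\mapsto h(p*h^{-1}(u))$ is convex on $[0,1]$. Hence $g$ is convex in $R$. Since $g\ge0$ and $g(0,p)=0$, it is also nondecreasing in $R$, and
\begin{equation}
\label{eq:star}
g(\theta R,p)\le\theta g(R,p),\qquad 0\le\theta\le1 .
\end{equation}
As a function of $p$, it is concave, vanishes at $0$ and $1$, and equals $R$ at $1/2$. Therefore
\begin{equation}
\label{eq:gvar}
g(R,p)\ge 2R\,p(1-p).
\end{equation}

\subsection{Uniform Rate Region}

Let $U$ be uniform on $\F^m$ and let $Y$ be the corresponding output of $W$. The uniform rate region $\cU(W)$ consists of the vectors $R\ge0$ with
\begin{equation}
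\label{eq:region}
\sum_{j\in J}R_j\le I(U_J;Y|U_{J^c}),\qquad\emptyset\ne J\subseteq[m].
\end{equation}
Its interior points are those with positive coordinates that satisfy \eqref{eq:region} strictly.

The natural order of the users gives the \emph{corner point} with coordinates $I(U_j;Y|U_{<j})$, and every other order gives a corner point in the same way. The region is a polymatroid, so each of its points is bounded coordinatewise by a convex combination of corner points \cite{Edmonds}.

\section{Interleaved Transmission: Framework and Examples}
\label{sec:frame}

\subsection{The Scheme}

User $j$ holds a random vector $X_j=(X_{j,1},\dots,X_{j,n})\in\F^n$. We assume only that $X_1,\dots,X_m$ are independent, and we write $X=(X_1,\dots,X_m)$. In the applications, $X_j$ is uniform on a code $\cC_j$.

The \emph{interleavers} $\Pi=(\pi_1,\dots,\pi_m)$ are independent uniform permutations of $[n]$. The \emph{scrambler} $S=(S(1),\dots,S(n))$ consists of independent uniform vectors in $\F^m$. The objects $X$, $\Pi$ and $S$ are independent, and $\Pi$ and $S$ are known to all parties. In slot $t\in[n]$, the users form the \emph{column}
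$$
X(t)=\bigl(X_{1,\pi_1(t)},\dots,X_{m,\pi_m(t)}\bigr)
$$
and send $X(t)+S(t)$. Each user computes its own entry. The channel outputs are $Y=(Y(1),\dots,Y(n))$.

Throughout the analysis, $\kappa$ is a fixed interior point of $\cU(W)$. We define
$$
H_j=H(X_j|Z_j),
$$
where $Z_j$ is the result of sending all of $X_j$ through the BSC of capacity $\kappa_j$. Our aim is to bound $H(X|Y,S,\Pi)$ in terms of $\sum_jH_j$.

We call $W$ \emph{identifiable} if for each nonzero $v\in\F^m$ there is some $u$ with $W(\cdot|u)\ne W(\cdot|u+v)$. Different inputs of an identifiable channel may still have the same output distribution.

\subsection{Two Examples}

Consider first the two-user adder channel, whose output is the integer sum of its inputs. It is identifiable, and $(3/4,3/4)\in\cU(W)$. Suppose that both users employ the same linear code, with a scrambler but with no interleavers. If the receiver is given $X_1+X_2$, then $X_1$ is still uniform on the code. The output reveals a bit of $X_1$ only when the two channel inputs agree, which happens with probability $1/2$. The common rate thus cannot exceed $1/2$, however good the code is. With interleavers, Corollary~\ref{cor:rm} gives RM codes every common rate below $3/4$.

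Consider next the channel whose output is the modulo-$2$ sum of its two inputs. It is not identifiable. If both codes are linear and contain the all-one word, then complementing both codewords leaves the output unchanged for every choice of interleavers. The equivocation is at least one bit. A general theorem must therefore allow some small change to the codes for such channels.

\section{A Single Use of the Channel}
\label{sec:single}

Let $B=(B_1,\dots,B_m)$ have an arbitrary distribution $\mu$ on $\F^m$, and put $p_j=\Pr\{B_j=1\}$. In this section $S$ is a single uniform vector independent of $B$, and $Y$ is the output of $W$ on input $B+S$. Define
$$
F_W(\mu)=I(B;Y,S).
$$
We compare $F_W(\mu)$ with the information carried by $m$ separate BSCs, first for independent bits.

\begin{lemma}
\label{lem:product}
If $\mu$ is a product distribution and $R\in\cU(W)$, then
$$
F_W(\mu)\ge\sum_{j=1}^m g(R_j,p_j).
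$$
\end{lemma}

\begin{IEEEproof}
The right side is convex in $R$ and nondecreasing in each coordinate. It is thus enough to treat a corner point, and after relabeling we may take the natural order.

The channel input $U=B+S$ is uniform, and $(U,Y)$ is independent of $B$. The chain rule and the independence of the $B_j$ give
$$
F_W(\mu)=\sum_j I(B_j;Y,S,B_{<j})\ge\sum_j I(B_j;S_j|U_{<j},Y).
$$
Given $(U_{<j},Y)$, the bit $S_j=B_j+U_j$ is the output of a BSC whose input is Bernoulli$(p_j)$ and whose noise is $U_j$. The average capacity of this BSC is $1-H(U_j|U_{<j},Y)=R_j$. By Jensen's inequality, the $j$-th term is at least $g(R_j,p_j)$.
\end{IEEEproof}

Later, $\mu$ will be a posterior distribution, under which the bits are dependent. We measure their uncertainty and their dependence by
\begin{align*}
V(\mu)&=\sum_{j=1}^m p_j(1-p_j),\\
\Delta(\mu)&=\sum_{j=2}^m\Var\bigl(\E[B_j|B_{<j}]\bigr).
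\end{align*}

\begin{lemma}
\label{lem:tv}
If $\nu$ is the product of the marginals of $\mu$, then
$$
\|\mu-\nu\|_1\le\sqrt{32\,m\,V(\mu)\Delta(\mu)} .
$$
\end{lemma}

The proof is in the Appendix. The next lemma shows that dependence costs nothing as long as it is a small enough fraction of the uncertainty.

\begin{lemma}
\label{lem:single}
Let $R$ be an interior point of $\cU(W)$. There are constants $C_0>0$ and $0<\eta\le1/2$ such that, for every $\mu$,
$$
\sum_{j=1}^m g(R_j,p_j)-F_W(\mu)\le C_0\bigl(\Delta(\mu)-\eta V(\mu)\bigr).
$$
\end{lemma}

\begin{IEEEproof}
Let $\overline W=2^{-m}\sum_uW(\cdot|u)$ and $W'=(1-\gamma)W+\gamma\overline W$. The channel $W'$ replaces the output of $W$, with probability $\gamma$, by an independent sample from $\overline W$. Hence $F_W\ge F_{W'}$. Disclosing whether the replacement occurred adds at most $h(\gamma)$ bits, so a bound $I$ in \eqref{eq:region} becomes at least $(1-\gamma)I-h(\gamma)$. We can therefore fix $\gamma,a>0$ such that $(1+a)R\in\cU(W')$.

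Let $\nu$ be the product of the marginals of $\mu$, and let $\alpha=2a\min_jR_j$. Lemma~\ref{lem:product}, \eqref{eq:star} and \eqref{eq:gvar} give
$$
F_{W'}(\nu)\ge\sum_jg(R_j,p_j)+\alpha V(\mu).
$$

Each $W'(\cdot|u)$ has a density with respect to $\overline W$ that lies in $[\gamma,2^m]$. Its divergence from any mixture of these distributions thus lies in $[0,\Gamma]$, where $\Gamma=\log(2^m/\gamma)$. Along the segment from $\nu$ to $\mu$, the derivative of $F_{W'}$ is $\sum_x(\mu(x)-\nu(x))d_x$, where each $d_x$ is an average over $S$ of such divergences. Hence, by Lemma~\ref{lem:tv},
\begin{align*}
F_{W'}(\nu)-F_{W'}(\mu)&\le\frac\Gamma2\|\mu-\nu\|_1\\
&\le\frac\alpha2V(\mu)+\frac{4m\Gamma^2}{\alpha}\Delta(\mu).
\end{align*}
The lemma follows with $C_0=4m\Gamma^2/\alpha$ and $\eta=\min\{1/2,\alpha/(2C_0)\}$.
\end{IEEEproof}

\section{Comparison with Separate Binary Symmetric Channels}
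\label{sec:main}

We now pass from BSC outputs to MAC outputs one slot at a time. Some slots are held in reserve, and observations of those slots keep $\Delta$ small compared with $V$. All entropies in the proofs are conditioned on $\Pi$. Constants depend only on $W$ and $\kappa$. Since $H(X)\le mn$, we may assume that $n$ is large.

\subsection{Hybrid Observations}

Fix $0<\varepsilon<1/4$ such that $R=(1+4\varepsilon)\kappa$ is an interior point of $\cU(W)$. Let $C_0$ and $\eta$ be given by Lemma~\ref{lem:single} for this $R$, and put
$$
b=\lfloor\varepsilon n\rfloor,\qquad N=n-2b .
$$
The \emph{MAC observation} of slot $t$ is $(S(t),Y(t))$. Its \emph{BSC observation} is obtained by sending the entries of $X(t)$ through independent BSCs of capacities $R_1,\dots,R_m$. All observations are conditionally independent given $(X,\Pi)$.

For $0\le t\le N$, let $\cA_t$ consist of the MAC observations of slots $1,\dots,t$ and the BSC observations of slots $t+1,\dots,N$. In $\cA_0$, the larger capacities make up for the unused slots.

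\begin{lemma}
\label{lem:start}
There is a constant $c_1>0$ such that
$$
H(X|\cA_0)\le\sum_jH_j+mn2^{-c_1n}.
$$
\end{lemma}

The proof is in the Appendix.

For $t\in[N]$, let $\cO_t$ be the common part of $\cA_{t-1}$ and $\cA_t$, that is, their observations of all slots other than $t$.

\begin{lemma}
\label{lem:step}
Let $\cB$ be a fixed collection of columns or MAC observations of slots beyond $N$. Let $\mu$ be the posterior distribution of $X(t)$ given $(\cO_t,\cB,\Pi)$. Then
$$
H(X|\cA_t,\cB)-H(X|\cA_{t-1},\cB)\le C_0\,\E\bigl[\Delta(\mu)-\eta V(\mu)\bigr].
$$
\end{lemma}

\begin{IEEEproof}
An observation of slot $t$ depends on $X$ only through $X(t)$. The MAC observation therefore lowers $H(X|\cO_t,\cB)$ by $\E F_W(\mu)$. The BSC observation lowers it by at most $\E\sum_jg(R_j,p_j)$, since the information across parallel independent channels is at most the sum of the separate informations. Now apply Lemma~\ref{lem:single}.
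\end{IEEEproof}

The interleavers enter through the following property. Suppose that some slots have been observed, and that the values of $\pi_1,\dots,\pi_m$ on those slots are given. Then each user assigns its remaining coordinates to the remaining slots uniformly at random. These assignments are independent of each other and of $X$, and the posterior distribution of $X$ does not depend on them. We refer to this property as \emph{exchangeability}.

\subsection{Arbitrary Channels}

For $0\le k\le b$, let $\cP_k=(X(N+1),\dots,X(N+k))$.

\begin{lemma}
\label{lem:pin}
For $0\le t\le N$ and $1\le L\le b$,
$$
H(X|\cA_t,\cP_L)\le H(X|\cA_0)+C_0mn(1-\eta)^L .
$$
\end{lemma}

\begin{IEEEproof}
Fix a slot $s\in[N]$. Let $V_k$ and $\Delta_k$ be the expectations of $V(\mu)$ and $\Delta(\mu)$, where $\mu$ is the posterior distribution of $X(s)$ given $(\cO_s,\cP_k,\Pi)$. We claim that
\begin{equation}
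\label{eq:drop}
\Delta_k\le V_k-V_{k+1},\qquad 0\le k<L .
\end{equation}

By the law of total variance, the $j$-th term of $\Delta_k$ is the expected decrease in the posterior variance of the $j$-th entry of $X(s)$ when the first $j-1$ entries of $X(s)$ are disclosed. Let $s'=N+k+1$. Neither $s$ nor $s'$ has been observed. By exchangeability, we may swap $\pi_i(s)$ and $\pi_i(s')$ for all $i<j$. The expected decrease is thus the same when the first $j-1$ entries of $X(s')$ are disclosed instead. Disclosing all of $X(s')$ decreases the expected variance at least as much. Summing over $j$ proves \eqref{eq:drop}.

Choose weights $w_0,\dots,w_{L-1}$ that sum to one and satisfy $w_k=(1-\eta)w_{k+1}$. Then $w_0\le(1-\eta)^{L-1}$. By \eqref{eq:drop},
\begin{align*}
\sum_{k=0}^{L-1}w_k(\Delta_k-\eta V_k)
&\le\sum_{k=0}^{L-1}w_k\bigl((1-\eta)V_k-V_{k+1}\bigr)\\
&=(1-\eta)w_0V_0-w_{L-1}V_L\\
&\le m(1-\eta)^L .
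\end{align*}
Apply Lemma~\ref{lem:step} to slot $s$ with $\cB=\cP_k$, average with these weights, and sum over $s\le t$. This gives
$$
\sum_kw_k\bigl(H(X|\cA_t,\cP_k)-H(X|\cA_0,\cP_k)\bigr)\le C_0mn(1-\eta)^L .
$$
Finally, $H(X|\cA_t,\cP_k)\ge H(X|\cA_t,\cP_L)$ and $H(X|\cA_0,\cP_k)\le H(X|\cA_0)$.
\end{IEEEproof}

This yields our first main result.

\begin{theorem}
\label{thm:pinned}
Let $W$ be any $m$-user binary-input MAC, and let $\kappa$ be an interior point of $\cU(W)$. There are constants $C,c>0$, depending only on $W$ and $\kappa$, such that for all $0\le L\le n$ and all independent $X_1,\dots,X_m\in\F^n$,
$$
H\bigl(X\,\big|\,Y,S,\Pi,X(1),\dots,X(L)\bigr)\le\sum_{j=1}^mH_j+Cn2^{-cL}.
$$
\end{theorem}

\begin{IEEEproof}
The left side is unchanged if the disclosed columns come from any other $L$ slots. Also, $\cA_N$ is part of $(Y,S)$. For $1\le L\le b$, the bound therefore follows from Lemma~\ref{lem:pin} with $t=N$ and Lemma~\ref{lem:start}. For $L>b$, use only $b$ of the columns and note that $b\ge\varepsilon L-1$. For $L=0$, take $C\ge m$.
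\end{IEEEproof}

\noindent\textbf{Remark.} The disclosed columns carry at most $mL$ bits. Taking $L$ proportional to $\log n$ shows that $H(X|Y,S,\Pi)\le\sum_jH_j+O(\log n)$ on every MAC.

\subsection{Identifiable Channels}

When $W$ is identifiable, no columns need to be disclosed. We run through the hybrids a second time, with $\cB$ equal to the MAC observations of slots $N+1,\dots,N+b$.

Fix $t\in[N]$. Let $X'$ be a conditionally independent copy of $X$ given $(\cO_t,\cB,\Pi)$. There are $b+1$ unobserved slots, namely $t$ and $N+b+1,\dots,n$. Let $\beta_j$ be the fraction of these slots in which the $j$-th entries of the columns of $X$ and $X'$ differ. Define
$$
\cE_t=\Bigl\{\max_j\beta_j\ge\eta/m\Bigr\}.
$$

\begin{lemma}
\label{lem:far}
If $W$ is identifiable, there are constants $C_2,c_2>0$ such that, for every $t\in[N]$,
$$
\Pr(\cE_t)\le\frac{C_2}{n}\Bigl(\sum_jH_j+2^{-c_2n}\Bigr).
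$$
\end{lemma}

\begin{IEEEproof}
The MAC observations of two distinct columns have distinct distributions, because $W$ is identifiable. Fix $z\in(0,1)$ that bounds all their Bhattacharyya coefficients. Let $L=\lceil\lambda n\rceil$ and $\ell=m(L+1)$. Here $0<\lambda<\varepsilon/2$ is a constant so small that
\begin{equation}
\label{eq:xi}
\xi=2^{6\ell}\exp\Bigl(-\frac{(1-z)\eta b}{2m}\Bigr)
\end{equation}
decays exponentially in $n$.

We first confine $X$ to a list. Let $\cF$ consist of $\cO_t$ and the values of the interleavers on $[N]\setminus\{t\}$. Write $P(x)=\Pr\{X=x|\cF\}$, which equals $\Pr\{X=x|\cO_t,\Pi\}$ by exchangeability. The list
$$
\Lambda=\{x:P(x)\ge2^{-3\ell}\}
$$
is determined by $\cF$ and has at most $2^{3\ell}$ members.

Let $T=(X(t),\cP_L)$, which has at most $2^\ell$ values. Knowing $X(t)$ is at least as informative as observing slot $t$. Lemmas~\ref{lem:start} and~\ref{lem:pin} therefore give $H(X|\cO_t,T)\le\delta$, where
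$$
\delta=\sum_jH_j+mn2^{-c_1n}+C_0mn(1-\eta)^L .
$$
Given $(\cO_t,\Pi)$, the number $P(X)$ is the product of two factors: the posterior probability of the true value of $T$, and the posterior probability of the true value of $X$ given also $T$. The first factor is below $2^{-2\ell}$ with probability at most $2^{-\ell}$. By Markov's inequality, the second is below $2^{-\ell}$ with probability at most $\delta/\ell$. Since $(X',\cF)$ has the same distribution as $(X,\cF)$,
\begin{equation}
\label{eq:list}
\Pr\{X\notin\Lambda\}=\Pr\{X'\notin\Lambda\}\le2^{-\ell}+\delta/\ell .
\end{equation}

Next we show that $\cB$ separates distant members of the list. Let $f_x$ be the density of $\cB$ given $X=x$ and $\Pi$, and let $f=\sum_xP(x)f_x$. Since $P(x)f_x\le f$ for each $x$,
\begin{align*}
\Pr\{X=x,X'=x'|\cO_t,\Pi\}&=\int\frac{P(x)f_x\,P(x')f_{x'}}{f}\\
&\le\int\sqrt{f_xf_{x'}}\le z^{d}.
\end{align*}
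Here $d$ is the number of slots among $N+1,\dots,N+b$ in which the columns of $x$ and $x'$ differ.

Given $\cF$, each user has $2b+1$ unassigned coordinates. A pair $(x,x')$ can cause $\cE_t$ only if, for some $j$, the words $x_j$ and $x'_j$ differ on at least $(b+1)\eta/m$ of these coordinates. This is a fraction at least $q=\eta/(2m)$. The slots $N+1,\dots,N+b$ receive a uniform $b$-subset of the unassigned coordinates of user $j$. The expectation of a convex function of a sample sum is no larger without replacement than with replacement \cite[Theorem~4]{Hoeffding}. For such a pair, therefore,
$$
\E[z^d|\cF]\le\bigl(1-(1-z)q\bigr)^b\le e^{-(1-z)qb}.
$$
Sum this over the at most $2^{6\ell}$ pairs in $\Lambda$, and use \eqref{eq:xi} and \eqref{eq:list}. The result is
$$
\Pr(\cE_t)\le2\bigl(2^{-\ell}+\delta/\ell\bigr)+\xi .
$$
Since $\ell\ge L\ge\lambda n$, this proves the lemma.
\end{IEEEproof}

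We can now prove the second main result.

\begin{theorem}
\label{thm:free}
Let $W$ be an identifiable $m$-user binary-input MAC, and let $\kappa$ be an interior point of $\cU(W)$. There are constants $C,c>0$, depending only on $W$ and $\kappa$, such that for all $n$ and all independent $X_1,\dots,X_m\in\F^n$,
$$
H(X|Y,S,\Pi)\le C\Bigl(\sum_{j=1}^mH_j+2^{-cn}\Bigr).
$$
\end{theorem}

\begin{IEEEproof}
Let $B$ and $B'$ be independent samples from a distribution $\mu$ on $\F^m$. Then $V(\mu)=\frac12\sum_j\Pr\{B_j\ne B'_j\}$. Write $\phi(B_{<j})=\E[B_j|B_{<j}]$. Given $B_{<j}$ and $B'_{<j}$, the bits $B_j$ and $B'_j$ differ with probability at least $|\phi(B_{<j})-\phi(B'_{<j})|$. Hence
\begin{align*}
\Var\,\phi(B_{<j})&=\tfrac12\E\bigl(\phi(B_{<j})-\phi(B'_{<j})\bigr)^2\\
&\le\tfrac12\Pr\{B_{<j}\ne B'_{<j},\,B_j\ne B'_j\}\\
&\le\tfrac12\sum_{i<j}\Pr\{B_i\ne B'_i,\,B_j\ne B'_j\}.
\end{align*}

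Take $\mu$ to be the posterior distribution of $X(t)$ given $(\cO_t,\cB,\Pi)$, with $B=X(t)$ and $B'=X'(t)$. By exchangeability, the coordinates placed in slot $t$ are uniform among the $b+1$ unobserved ones, independently across users and independently of $(X,X')$. Thus $\E V(\mu)=\frac12\E\sum_j\beta_j$, and
$$
\E\Delta(\mu)\le\tfrac12\E\sum_{i<j}\beta_i\beta_j\le\eta\,\E V(\mu)+m^2\Pr(\cE_t).
$$
The last step holds because $\sum_i\beta_i\le\eta$ outside $\cE_t$. Summing Lemma~\ref{lem:step} over $t$ now gives
$$
H(X|\cA_N,\cB)\le H(X|\cA_0)+C_0m^2\sum_{t=1}^N\Pr(\cE_t).
$$
Both $\cA_N$ and $\cB$ are part of $(Y,S)$. Lemmas~\ref{lem:start} and~\ref{lem:far} complete the proof.
\end{IEEEproof}

\section{Achievable Rates and Asymptotic Performance}
\label{sec:rates}

\subsection{Block Error Probability}

From now on, $X_j$ is uniform on a code $\cC_j$. The columns disclosed in Theorem~\ref{thm:pinned} can then be fixed in advance. For a linear code, user $j$ keeps the codewords that vanish on $\pi_j(1),\dots,\pi_j(L)$, and loses at most $L$ message bits. We call this \emph{shortening in $L$ positions}. Any other pattern that occurs in these positions selects a coset of the same subcode, and the scrambler absorbs the translation. The equivocation of the shortened codes is therefore exactly the left side in Theorem~\ref{thm:pinned}.

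\begin{corollary}
\label{cor:block}
Let $\kappa$ be an interior point of $\cU(W)$. Suppose that $\cC_j$ has average block error probability $P_j$ under MAP decoding on the BSC of capacity $\kappa_j$, and put
$$
E=\sum_j\bigl(nP_j+h(P_j)\bigr).
$$
Let $P_e$ be the block error probability of joint MAP decoding on $W$, averaged over the messages, $\Pi$ and $S$.
\begin{enumerate}
\item If $W$ is identifiable, then $P_e\le C(E+2^{-cn})$.
\item If $W$ is arbitrary, and the codes are linear and shortened in $L$ positions, then $P_e\le E+Cn2^{-cL}$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Combine \eqref{eq:fano} with Theorems~\ref{thm:free} and~\ref{thm:pinned}.
\end{IEEEproof}

\noindent\textbf{Remark.} The second statement extends to nonlinear codes if the pattern in the $L$ positions is drawn in advance from a uniform codeword. With probability at least $1-2^{-L}$, the selected subcode has at least $2^{-2L}|\cC_j|$ words. In both statements the shared randomness can be fixed. By Markov's inequality, its realization gives an error probability above $\sqrt{P_e}$ with probability at most $\sqrt{P_e}$.

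Call a sequence of codes \emph{reliable} on a channel if its equivocation tends to zero. The condition that our theorems place on the codes is also necessary, in the following sense.

\begin{corollary}
\label{cor:iff}
Let $\kappa\in(0,1)^m$. For $m$ sequences of binary codes of common length tending to infinity, the following are equivalent.
\begin{enumerate}
\item For each $j$, the $j$-th sequence is reliable on every BSC of capacity greater than $\kappa_j$.
\item The interleaved and scrambled codes are reliable on every identifiable MAC whose uniform rate region contains $\kappa$ in its interior.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Assume the first statement. A small increase of every coordinate keeps $\kappa$ in the interior, so Theorem~\ref{thm:free} gives the second. For the converse, take the MAC made of $m$ parallel BSCs with capacities greater than $\kappa_1,\dots,\kappa_m$. It is identifiable, and its equivocation is the sum of the $m$ single-user equivocations.
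\end{IEEEproof}

\subsection{Reed--Muller Codes}

For each $R\in(0,1)$ there is a sequence of RM codes, with $n$ running over the powers of two, whose rates tend to $R$. Abbe and Sandon \cite[Theorem~1]{AS} proved that such a sequence has block error probability at most
\begin{equation}
\label{eq:as}
2^{-2^{\Omega(\sqrt{\log n})}}
\end{equation}
on every BSC of capacity greater than $R$. This bound keeps its form when multiplied by a power of $n$, so Corollary~\ref{cor:block} gives the following.

\begin{corollary}
\label{cor:rm}
Let $W$ be any $m$-user binary-input MAC, and let the rates of $m$ RM codes tend to an interior point of $\cU(W)$. After interleaving, scrambling and shortening in $\lceil\sqrt n\rceil$ positions, their joint block error probability on $W$ is bounded as in \eqref{eq:as}. If $W$ is identifiable, the same holds without shortening.
\end{corollary}

The encoders depend on $W$ only through the choice of rates. The next two corollaries are also stated for RM codes. Their proofs apply to any linear codes of the required rates whose block error probability is $o(1/n)$ on every BSC of larger capacity.

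\begin{corollary}
\label{cor:sw}
Let $D=(D_1,\dots,D_m)$ be a memoryless source with correlated binary components. Let $\rho\in(0,1)^m$ satisfy the Slepian--Wolf conditions \cite{SW}
$$
\sum_{j\in J}\rho_j>H(D_J|D_{J^c}),\qquad\emptyset\ne J\subseteq[m].
$$
Suppose that encoder $j$ sends its first $\lceil\sqrt n\rceil$ source bits and its syndrome with respect to an independently interleaved RM code of rate tending to $1-\rho_j$. Then all $m$ sequences can be recovered with vanishing block error probability.
\end{corollary}

\begin{IEEEproof}
For the MAC with output $U+D$, the bound in \eqref{eq:region} is $|J|-H(D_J|D_{J^c})$. Thus $(1-\rho_j)_j$ is an interior point. After removing the scrambler, the receiver sees each source sequence plus a uniform codeword. This is a uniform member of the coset of that sequence, so it carries the same information about the source as the syndrome. Given these words, disclosing the first $L$ columns amounts to disclosing the first $L$ source vectors. Theorem~\ref{thm:pinned} therefore bounds the equivocation of the source, and \eqref{eq:fano} and \eqref{eq:as} finish the proof.
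\end{IEEEproof}

\subsection{General Inputs and Several Receivers}

Consider a discrete memoryless channel with inputs $A_1,\dots,A_k$ and finitely many receivers. Receiver $e$ sees $Y_e$ and wants the messages of the senders in a set $M_e\subseteq[k]$. Fix a distribution $p(q)\prod_ip(a_i|q)$ on finite alphabets.

\begin{corollary}
\label{cor:net}
Let the positive rates $R_1,\dots,R_k$ satisfy
\begin{equation}
\label{eq:net}
\sum_{i\in J}R_i<I(A_J;Y_e|A_{M_e\setminus J},Q)
\end{equation}
for every $e$ and every nonempty $J\subseteq M_e$. These rates are achievable, with vanishing block error probability, when each sender uses a fixed number of interleaved, scrambled and shortened RM codes followed by a symbolwise mapper.
\end{corollary}

\begin{IEEEproof}
By continuity, we may assume that every $p(a_i|q)$ is a multiple of $2^{-r}$ for some $r$. Then $A_i$ can be generated from $Q$ and $r$ uniform bits. Sender $i$ uses $r$ RM codes with rates tending to $R_i/r$. In each slot, a fresh $Q$ and fresh uniform permutations $\sigma_1,\dots,\sigma_k$ of $[r]$ are known to all parties. Sender $i$ permutes its $r$ scrambled bits by $\sigma_i$ and maps the result to $A_i$.

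Receiver $e$ ignores the scramblers of the senders outside $M_e$, whose bits then act as independent uniform noise. It faces a binary-input MAC $W_e$ with $r|M_e|$ users and output $(Y_e,Q,\sigma_1,\dots,\sigma_k)$.

Order the senders in $M_e$ and list the bits of each sender consecutively. By the chain rule, summing the resulting corner point of $\cU(W_e)$ within each sender gives the corresponding corner point of the polymatroid defined by the bounds in \eqref{eq:net}. The region $\cU(W_e)$ is convex, and it is invariant under permuting the bits of a sender because $\sigma_i$ is uniform. It therefore contains the vector that divides each of these sums equally among the $r$ bits. By convexity and the strictness of \eqref{eq:net}, the vector with entries $R_i/r$ is an interior point of $\cU(W_e)$. Apply Corollary~\ref{cor:rm} at every receiver, take a union bound, and fix the shared randomness.
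\end{IEEEproof}

With $M_e=[k]$ for all $e$, this gives the capacity region of a discrete MAC and of any finite compound MAC. For a two-user interference channel, take the four common and private auxiliary variables as the inputs, and let each receiver decode its own private message and both common messages. This gives the Han--Kobayashi region \cite{HK}.

\section{Related Works and Comparisons}
\label{sec:related}

\subsection{Reed--Muller Codes on Multiple Access Channels}

The closest earlier work is \cite{ASAU}, which treats two users and an output $U+D$ in $\F^2$. It shows that RM codes in their natural order are limited by \eqref{eq:region} and by
$$
\min(R_1,R_2)\le I(U_1;Y,U_1+U_2),
$$
and that they achieve the interior of the resulting region. It also proposes tensor products of RM codes, for which the left side becomes $R_1R_2$. Corollary~\ref{cor:rm} shows that a random permutation removes this constraint altogether. Our proof uses no algebraic property of RM codes beyond the single-user theorem of \cite{AS} and, for shortening, linearity.

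\subsection{Point-to-Point Codes in Networks}

Baccelli, El Gamal and Tse \cite{BET} work with two separate notions for Gaussian channels: point-to-point capacity-achieving codes and MAC-capacity-achieving codes. Corollary~\ref{cor:iff} shows that the binary counterparts of these notions agree after interleaving and scrambling.

Rate-splitting \cite{GRUW}, sliding-window superposition coding \cite{SWSC} and the constructions of \cite{Lego} also build network codes from single-user codes. They reduce decoding to a sequence of single-user problems, which is an advantage over joint decoding. To reach a general point of the region, however, such reductions match a split or a schedule to the channel. The same is true of polar codes based on monotone chain rules \cite{Arikan}. In Corollary~\ref{cor:block}, each user sends one codeword, and nothing is matched to the channel except its rate.

Earlier guarantees for interleaved codes rest on further information about the codes. Bounds in the style of Shulman and Feder \cite{SF} use the weight distribution. The analysis of interleave-division multiple access in \cite{WLPB} uses codes whose transfer curves are matched to an iterative detector.

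\subsection{Origins of the Method}

For one user, it is known that the BSC is the least capable symmetric channel of a given capacity, and that block error guarantees pass to more capable channels \cite{KM,Sasoglu}. Lemma~\ref{lem:start} is an instance of that argument. It does not apply directly to a MAC, because conditioning on outputs makes the users dependent.

Replacing observations one at a time in a random structure is the interpolation method of \cite{GT}, which was brought to coding in \cite{M05}. Disclosing random coordinates to reduce dependence goes back to \cite{M08}, and the variance serves as a potential for it in \cite{BRS}. The two tools are combined in \cite{CKPZ}, where an error of $o(n)$ is acceptable. Such an error is too large for block decoding. We avoid it through the relative bound of Lemma~\ref{lem:single}, the geometric weights of Lemma~\ref{lem:pin}, and the second pass that proves Theorem~\ref{thm:free}.

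\section{Concluding Remarks}
\label{sec:end}

We have shown that, after interleaving and scrambling, the performance of binary codes on a MAC is controlled by their performance on separate BSCs. Codes that achieve the capacity of the BSC with block error probability $o(1/n)$ therefore achieve the whole uniform rate region, after a negligible shortening if the channel is not identifiable. Reed--Muller codes are one such family.

The results concern optimal joint decoding, and we do not provide an efficient decoder. Almost all interleavers work, but we do not exhibit explicit ones. The constants also deteriorate as $\kappa$ approaches the boundary of the region, so the effect of interleaving on second-order rates remains to be determined.

\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:tv}]
Let $\mu^{(j)}$ be the distribution under which the first $j$ bits have their joint law from $\mu$, and the others are independent with their marginals from $\mu$. Then $\mu^{(1)}=\nu$ and $\mu^{(m)}=\mu$. With $\psi_j=\E[B_j|B_{<j}]-p_j$,
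$$
\|\mu^{(j)}-\mu^{(j-1)}\|_1=2\,\E|\psi_j| .
$$

Fix a most likely value for each bit. Let $\cE$ be the event that some $B_i$ with $i<j$ differs from this value. Then
$$
\Pr(\cE)\le\sum_i\min(p_i,1-p_i)\le2V(\mu).
$$
The variable $\psi_j$ has mean zero and is constant outside $\cE$. Hence
$$
\E\bigl[|\psi_j|1_{\cE^c}\bigr]=\bigl|\E[\psi_j1_{\cE^c}]\bigr|=\bigl|\E[\psi_j1_{\cE}]\bigr| .
$$
By the Cauchy--Schwarz inequality,
$$
\E|\psi_j|\le2\,\E\bigl[|\psi_j|1_{\cE}\bigr]\le2\sqrt{2V(\mu)\,\E\psi_j^2}.
$$
Sum over $j$, and apply the Cauchy--Schwarz inequality again with $\sum_j\E\psi_j^2=\Delta(\mu)$. This gives $\|\mu-\nu\|_1\le4\sqrt{2mV(\mu)\Delta(\mu)}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:start}]
Let $G_j(k)$ be the equivocation of $X_j$ when a known, uniformly chosen set of $k$ coordinates is sent through the BSC of capacity $R_j$. This function is nonincreasing in $k$ and is at most $n$. The users are independent, so $H(X|\cA_0)=\sum_jG_j(N)$.

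Put $\theta=1/(1+4\varepsilon)$. Consider the channel that acts as the BSC of capacity $R_j$ with probability $\theta$ and erases its input otherwise. On a Bernoulli$(p)$ input it carries $\theta g(R_j,p)$ bits. By \eqref{eq:star}, this is at least $g(\kappa_j,p)$ for every $p$.

Start with the BSC of capacity $\kappa_j$ on all $n$ coordinates of $X_j$, and replace it by this channel one coordinate at a time. Conditioning on the other $n-1$ outputs shows that no replacement increases the equivocation. Thus $\E G_j(K)\le H_j$, where $K$ is binomial with parameters $n$ and $\theta$. It follows that
$$
G_j(N)\le H_j+n\Pr\{K>N\}.
$$
Since $\varepsilon<1/4$, we have $N/n\ge1-2\varepsilon>\theta$. Hoeffding's inequality \cite{Hoeffding} then gives $\Pr\{K>N\}\le2^{-c_1n}$ for some $c_1>0$. Summing over $j$ proves the lemma.
\end{IEEEproof}

\end{document}
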